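\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}

\begin{document}

\title{Monotonicity of the multivariate Central Limit Theorem in Wasserstein
distance beyond a dimension-free threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schachermayer, Schmock and Teichmann asked whether the Wasserstein distance of
order $2$ between a normalized sum of $n$ i.i.d.\ random vectors and its Gaussian
limit decreases with $n$. For isotropic summands bounded by $\beta$, we prove that
it does as soon as $n\ge C\beta^2$, where $C$ does not depend on the dimension.
Each new summand multiplies the squared distance by at most $1-(1-o(1))/n$, which
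is optimal. No smoothness is assumed. We also obtain monotonicity for large $n$,
with any covariance, for every law with finite moments of all orders, and for
skewed or lattice laws with four moments.
\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\dots$ be i.i.d.\ centered random vectors in $\RR^d$ with
covariance matrix $\Sigma$. Restricting to a subspace if needed, we take $\Sigma$
invertible. We write $\nu_n$ for the law of $n^{-1/2}\sum_{i=1}^nX_i$ and study
\[
\omega_n:=W_2\big(\nu_n,N(0,\Sigma)\big),\qquad
W_2(\mu,\nu)^2:=\inf_{V\sim\mu,\ V'\sim\nu}\EE|V-V'|^2 .
\]
The worst-case size of $\omega_n$ is known. Rio \cite{Rio} obtained the optimal
rate on the line. When $\Sigma=I_d$ and $|X|\le\beta$, Bonis \cite{Bonis} removed
the logarithmic factors from \cite{Zhai,EMZ} and proved
\begin{equation}\label{eq:bonis}
\omega_n\le C\beta\sqrt{d/n}.
\end{equation}
Fang, Su, Wang and Wang \cite{FSWW} recently extended this to any covariance.
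Asymptotic refinements can be found in \cite{Rio2,Bobkov,Bonis2}.

Much less is known about how the terms of the sequence $(\omega_n)$ compare with
one another. Tanaka's inequality \cite{Tanaka} makes $n\omega_n^2$ subadditive, so
that $\omega_{kn}\le\omega_n$; see \cite{JS}. Villani \cite[Problem 7.20]{Villani}
asked whether the distance between the normalized convolution powers of two
arbitrary measures decreases at every step. Schachermayer, Schmock and Teichmann
\cite{SST} gave a counterexample and posed the question again for a Gaussian
limit: in $\RR^d$, is it true that
\begin{equation}\label{eq:question}
\omega_{n+1}\le\omega_n\ ?
\end{equation}
For relative entropy this is Shannon's problem, solved by Artstein, Ball, Barthe
and Naor \cite{ABBN}. For the Stein discrepancy, monotonicity is proved in
\cite{CFP}. We are not aware of a published answer to \eqref{eq:question}.

Rates of convergence are too coarse for this purpose, since the expected gain is
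only of order $\omega_n/n$. Moreover, for singular laws even the order of
$\omega_n$ depends on arithmetic properties of $X$. We therefore compare
$\omega_{n+1}$ with $\omega_n$ without computing either.

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,C_1$ with the following property. If
$\Sigma=I_d$ and $|X|\le\beta$ almost surely, then for every $n\ge C_0\beta^2$ we
have $\omega_{n+1}<\omega_n$ and
\begin{equation}\label{eq:main}
(n+1)\,\omega_{n+1}^2\le\Big(n+C_1(\beta^2/n)^{1/18}\Big)\,\omega_n^2 .
\end{equation}
Consequently, for all $N\ge n\ge C_0\beta^2$,
\begin{equation}\label{eq:iterated}
N\omega_N^2\le \exp\big(19C_1(\beta^2/n)^{1/18}\big)\,n\omega_n^2 .
\end{equation}
\end{theorem}

Inserting the trivial bound $\omega_n^2\le2d$ at $n=\lceil C_0\beta^2\rceil$ in
\eqref{eq:iterated} recovers \eqref{eq:bonis}. The threshold is the point at which
normal approximation starts in the worst case. Indeed, let $X$ equal each of the
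points $\pm\beta e_i$ with probability $1/(2\beta^2)$, and $0$ otherwise. Then
$\nu_n$ is carried by $(\beta/\sqrt n)\mathbb Z^d$, so $\omega_n^2$ is at least of
order $d\min(1,\beta^2/n)$. The same example shows that
$\omega_{n+1}^2\le(1-\kappa/n)\omega_n^2$ cannot hold for all large $n$ if
$\kappa>1$.

For unbounded summands, put $\xi=\Sigma^{-1/2}X$ and
$L_n=\EE[|\xi|^21_{|\xi|^2>n}]$.

\begin{theorem}\label{thm:unbounded}
Suppose that $X$ is not Gaussian and that $L_n=o(\omega_n^2)$. Then
\[
(n+1)\,\omega_{n+1}^2\le(n+o(1))\,\omega_n^2,
\]
so $(\omega_n)$ is eventually strictly decreasing. The condition on $L_n$ holds in
each of the following cases.
\begin{itemize}
\item[(a)] For some $k\ge3$, $\EE|X|^{2k-2}<\infty$ and a moment of $X$ of order
$k$ differs from that of $N(0,\Sigma)$.
\item[(b)] $\EE|X|^4<\infty$ and some nonzero linear functional of $X$ has a
lattice distribution.
\end{itemize}
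In particular, it holds for every non-Gaussian $X$ with finite moments of all
orders.
\end{theorem}

These results do not settle \eqref{eq:question} completely. They say nothing about
the initial range of $n$, nor about laws whose tails are so heavy that $L_n$ is not
negligible compared with $\omega_n^2$.

Let us describe the method. We start from an optimal coupling $(S,G)$ of $\nu_n$
with the Gaussian measure and add a new summand $Y=X/\sqrt n$ to both coordinates.
The vector $G+Y$ then fails to be Gaussian by an amount which can be as large as
the gain we are looking for. We replace it by
\[
G+Y-BY+v/n,
\]
where the matrix $B$ and the drift $v$ are built from the Hermite expansion of
$\EE[S-G\mid G]$, or from an explicit approximation of it. They restore the
Gaussian law to leading order. On a component of degree $j$, the matrix $B$ costs
$4/j$ times its squared norm and the drift gains twice its squared norm. Because
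the covariances agree, only degrees $j\ge2$ need correcting, and the balance is
favourable.

Adding one summand at a time and applying Talagrand's inequality to $G+Y$ is the
strategy of Zhai \cite{Zhai}. Hermite expansions combined with hypercontractivity
are central in \cite{Bonis}. Polynomial corrections of Gaussian vectors go back to
Cornish and Fisher, and were used for Wasserstein distances by Davie \cite{Davie}.
What is needed here in addition is a correction whose error is small relative to
the unknown quantity $\omega_n$.

Section~\ref{sec:not} collects notation and Section~\ref{sec:step} sets up the
correction. Section~\ref{sec:free} gives a dimension-free inequality with a small
additive error, and Section~\ref{sec:small} treats the case in which $\omega_n$ is
smaller than this error. They are combined in Section~\ref{sec:clt}. Three lemmas
are proved in Section~\ref{sec:tech}, and Theorem~\ref{thm:unbounded} is obtained
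by truncation in Section~\ref{sec:approx}.

\section{Notations and definitions}\label{sec:not}

We write $x\cdot y$ and $|x|$ for the Hilbert--Schmidt product and norm of
tensors, and $|\cdot|_{\rm op}$ for the operator norm. Let $\gamma=N(0,I_d)$. The
symbol $\|\cdot\|_p$ denotes the $L^p$ norm of a random tensor, or of a function on
$(\RR^d,\gamma)$. We put $\|\cdot\|=\|\cdot\|_2$, with scalar product
$\langle\cdot,\cdot\rangle$ in $L^2(\gamma)$. We write $W_2(U,\gamma)$ for the
distance from the law of $U$ to $\gamma$. The letter $C$ and the symbol $O(\cdot)$
refer to absolute constants, except in Section~\ref{sec:approx}.

Let $H_k=(-1)^ke^{|x|^2/2}\nabla^ke^{-|x|^2/2}$. For a symmetric $k$-tensor $T$,
let $I_k(T)=T\cdot H_k/k!$. These polynomials form the $k$-th Hermite chaos
$\HH_k$. For $y\in\mathbb C^d$, with the bilinear extension of the scalar product,
let
\[
\CE_y(x)=e^{x\cdot y-y\cdot y/2}=\sum_{k\ge0}I_k(y^{\otimes k})(x).
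\]
We denote by $\nabla^*$ the adjoint of $\nabla$ in $L^2(\gamma)$. The following
facts are standard \cite{Janson,BGL}. Below, $G$ and $G'$ are independent with law
$\gamma$.
\begin{itemize}
\item $\|I_k(T)\|=|T|/\sqrt{k!}$. For $p\in\HH_k$, we have $\nabla^*\nabla p=kp$
and $\|\nabla^jp\|^2=\frac{k!}{(k-j)!}\|p\|^2$.
\item If $a^2+b^2=1$ and $p\in\HH_k$, then $\EE[p(aG+bG')\mid G]=a^kp(G)$.
\item Hypercontractivity: $\|p\|_q\le(q-1)^{k/2}\|p\|$ for $q\ge2$ and any
tensor-valued polynomial $p$ of degree at most $k$.
\item The Cameron--Martin formula $\EE f(G+y)=\EE[f(G)\CE_y(G)]$, and the
integration by parts formula
$\langle f,I_k(T)\rangle=\EE[T\cdot\nabla^kf(G)]/k!$.
\end{itemize}
Talagrand's inequality \cite{Talagrand} states that $W_2(\cdot,\gamma)^2$ is at
most twice the relative entropy, which is itself at most the $\chi^2$ divergence.
Hence
\begin{equation}\label{eq:tal}
W_2(U,\gamma)\le\sqrt2\,\sup_{\|f\|\le1}\Big|\EE f(U)-\int f\,d\gamma\Big| ,
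\end{equation}
where $f$ ranges over $\mathcal C_c^\infty$. If $U$ is known to have a density in
$L^2(\gamma)$, then $f$ may range over polynomials instead.

Finally, let $\widehat p(\theta)=\langle p,\CE_\theta\rangle$, so that
$\widehat{I_k(T)}(\theta)=T\cdot\theta^{\otimes k}/k!$. The Wick product is defined
by $\widehat{p\diamond q}=\widehat p\,\widehat q$. For $p\in\HH_i$ and $q\in\HH_l$,
it belongs to $\HH_{i+l}$ and
\begin{equation}\label{eq:wick}
\|p\diamond q\|\le\tbinom{i+l}{i}^{1/2}\|p\|\|q\|\le2^{(i+l)/2}\|p\|\|q\| .
\end{equation}

\section{Adding one summand}\label{sec:step}

The following setting is in force in Sections~\ref{sec:step}--\ref{sec:tech}. The
vectors $Y,Y_1,\dots,Y_n$ are i.i.d., centered and bounded, with
$n\EE[YY^T]=I_d$. The sum $S=\sum_{i=1}^nY_i$ is coupled in some way with
$G\sim\gamma$. The vectors $Y$, $G'\sim\gamma$ and $(S,G)$ are independent. We put
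\[
\zeta=S-G,\qquad\delta=\|\zeta\|>0,\qquad\alpha=\sqrt{n/(n+1)} .
\]
Thus $\alpha(S+Y)$ is the normalized sum of $n+1$ terms. With $Z\sim\gamma$, let
\[
T_k=n\EE[Y^{\otimes k}],\qquad g_k=I_k(T_k),\qquad
q_j=I_{2j}\big(\EE[(Z/\sqrt n)^{\otimes2j}]\big).
\]
Note that $nq_1=g_2$. For independent copies $Y',Z'$, we have
$|T_k|^2=n^2\EE(Y\cdot Y')^k$ and $\EE(Z\cdot Z')^{2j}\le(2j)!\,d^j$. Therefore, if
$|Y|\le r$,
\begin{equation}\label{eq:T}
|T_k|\le r^{k-2}\sqrt d\ \ (k\ge2),\qquad
|T_k|\le r^{k-4}|T_4|\ \ (k\ge4),\qquad
\|q_j\|\le(\sqrt d/n)^j .
\end{equation}

A \emph{correction} is a square-integrable vector $\Delta$ which is a function of
$(G,G',Y)$. To each correction we associate
\[
U=\alpha(G+Y+\Delta).
\]

\begin{lemma}\label{lem:compare}
Let $t\ge\delta$ and $0<\eta\le1$. If a correction satisfies
\[
n\|\Delta\|^2-2n\EE[\zeta\cdot\Delta]\le\eta t^2
\quad\text{and}\quad nW_2(U,\gamma)\le\eta t,
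\]
then $(n+1)W_2(\alpha(S+Y),\gamma)^2\le n\delta^2+7\eta t^2$.
\end{lemma}

\begin{proof}
The first assumption gives $n\|\zeta-\Delta\|^2\le n\delta^2+\eta t^2$, and in
particular $\|\zeta-\Delta\|\le\sqrt2t$. Since
$\alpha(S+Y)-U=\alpha(\zeta-\Delta)$, the triangle inequality yields
\[
\sqrt{n+1}\,W_2(\alpha(S+Y),\gamma)\le\sqrt n\|\zeta-\Delta\|+\sqrt{n+1}\,\eta t/n .
\]
It remains to take squares.
\end{proof}

Our corrections have the following form. Fix $b\in(0,1)$, let $a=\sqrt{1-b^2}$ and
set
\[
G_1=aG+bG',\qquad G_2=bG-aG'.
\]
These vectors are independent with law $\gamma$, and $G=aG_1+bG_2$. The correction
will depend only on $(G_1,Y)$, which leaves $G_2$ available for the Cameron--Martin
formula. Given a vector field $u=\sum_{j=2}^{K-1}u_j$ with $u_j\in\HH_j^d$, define
\begin{equation}\label{eq:vB}
v_0=\sum_ja^{-j}u_j(G_1),\qquad B_0=\sum_j\frac2j\,a^{1-j}\nabla u_j(G_1).
\end{equation}
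Then
\begin{equation}\label{eq:cond}
\EE[v_0\mid G]=u(G),\qquad\EE[B_0\mid G]=\sum_j\frac2j\nabla u_j(G).
\end{equation}
Since $\|A\nabla u_j\|^2=j\|Au_j\|^2$ and $j\ge2$, we have for every matrix $A$
\begin{equation}\label{eq:cost}
\|Av_0\|^2\le a^{-2K}\|Au\|^2,\qquad\|AB_0\|^2\le2a^{-2K}\|Au\|^2 .
\end{equation}
We will also use the identity
\begin{equation}\label{eq:ibp}
\langle\nabla^2f,\nabla u_j\rangle=j\langle\nabla f,u_j\rangle .
\end{equation}

\section{A dimension-free inequality}\label{sec:free}

The goal of this section is the following estimate.

\begin{proposition}\label{pro:A}
There is an absolute $r_0>0$ such that, if $|Y|\le r\le r_0$, then
$|T_3|+|T_4|\le C(\delta+r)$ and
\[
(n+1)W_2(\alpha(S+Y),\gamma)^2\le n\delta^2+Cr^{1/9}(\delta+r)^2 .
\]
\end{proposition}

Note that $1\le d\le nr^2$. Put
\[
\tau=|T_3|+|T_4|+r,\qquad\rho=r^{1/3},\qquad b=\rho^{1/6}.
\]
By \eqref{eq:T}, the degrees $k\ge5$ are negligible compared with $\tau$, so only
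$g_3$ and $g_4$ have to be corrected. Here $\delta$ and $\tau$ may be large. To
keep the errors independent of $d$, we approximate $g_3$ and $g_4$ by functions
with uniformly small Hessian. The next lemma is proved in Section~\ref{sec:trig}.

\begin{lemma}\label{lem:trig}
For $k=3,4$, there is a smooth function $p_k$ with
$\sup_x|\nabla^2p_k(x)|_{\rm op}\le3\rho$ such that
\[
\|\nabla(p_k-g_k)\|+\|\nabla^2(p_k-g_k)\|\le C\rho\tau,\qquad
\EE p_k(S)-\EE p_k(G)=\|g_k\|^2+O(\rho\tau^2).
\]
\end{lemma}

\subsection{The cost of the correction}

Let $u_2=\nabla g_3/3$, $u_3=\nabla g_4/4$ and $u=u_2+u_3$. Then
\[
\nabla^*u=g_3+g_4,\qquad\|u\|^2=\|g_3\|^2/3+\|g_4\|^2/4 .
\]
Taylor's formula gives
$\EE p_k(S)-\EE p_k(G)=\EE[\nabla p_k(G)\cdot\zeta]+O(\rho\delta^2)$. By
Lemma~\ref{lem:trig}, it follows that
\begin{equation}\label{eq:align}
\EE[\zeta\cdot u(G)]=\|u\|^2+O\big(\rho(\delta^2+\tau^2)\big).
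\end{equation}
The left side is at most $\delta\|u\|$, and $\tau\le C\|u\|+r$. For small $r_0$ we
deduce that $\tau\le Ct$, where $t=\delta+r$. This is the first claim.

Define $v_0$ and $B_0$ by \eqref{eq:vB} with $K=4$, and set
\[
B=\frac{\nabla^2p_3(G_1)}{3a}+\frac{\nabla^2p_4(G_1)}{6a^2},\qquad
v=v_01_{|v_0|\le nr},\qquad\Delta=\frac vn-BY .
\]
We have $|B|_{\rm op}\le3\rho$ and $\|B-B_0\|\le C\rho\tau$. Since
$\tau\le3r\sqrt d$ by \eqref{eq:T}, hypercontractivity gives
\[
\|v-v_0\|\le\|v_0\|_4^2/(nr)\le C\tau^2/(nr)\le Cr^2\tau .
\]
The vector $Y$ is centered and independent of $(\zeta,G_1)$. Hence, by
\eqref{eq:cond}, \eqref{eq:cost} and \eqref{eq:align},
\begin{align*}
n\|\Delta\|^2&=\|B\|^2+\|v\|^2/n\le2\|u\|^2+Cb^2\tau^2,\\
n\EE[\zeta\cdot\Delta]&=\EE[\zeta\cdot v]\ge\|u\|^2-C\rho t^2 .
\end{align*}
Therefore
\begin{equation}\label{eq:A1}
n\|\Delta\|^2-2n\EE[\zeta\cdot\Delta]\le Cb^2t^2 .
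\end{equation}

\subsection{The law of the corrected vector}

Let $f\in\mathcal C_c^\infty$ with $\|f\|\le1$, and let $F(x)=f(\alpha x)$. Then
$\|F\|\le\alpha^{-d/2}\le2$. Since $\alpha(G+Z/\sqrt n)\sim\gamma$ for $Z$
independent of $G$, the Cameron--Martin formula and \eqref{eq:T} give
\begin{align}
n\Big(\EE F(G+Y)-\int f\,d\gamma\Big)
&=\Big\langle F,\sum_{k\ge3}g_k-n\sum_{j\ge2}q_j\Big\rangle\notag\\
&=\langle F,g_3+g_4\rangle+O(r\tau),\label{eq:uncorrected}
\end{align}
where we used $d/n\le r^2\le r\tau$.

Next, apply the Cameron--Martin formula in $G_2$, conditionally on $(G_1,Y)$. As
$|Y+\Delta|\le3r\le b$, we obtain the convergent expansion
\begin{equation}\label{eq:theta}
n\big(\EE f(U)-\EE F(G+Y)\big)=\sum_{k\ge1}b^{-k}\,\EE\big[F(G)\,I_k(\Theta_k)(G_2)\big],
\end{equation}
with $\Theta_k=n\EE[(Y+\Delta)^{\otimes k}-Y^{\otimes k}\mid G_1]$. Since
$Y+\Delta=(I_d-B)Y+v/n$ and $B$ is symmetric,
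\[
\Theta_1=v,\qquad\Theta_2=-2B+B^2+vv^T/n .
\]
In particular, $\|\Theta_1-v_0\|+\|\Theta_2+2B_0\|\le C\rho\tau$.

For $k\ge3$, we have
$n\EE[((I_d-B)Y)^{\otimes k}\mid G_1]=(I_d-B)^{\otimes k}T_k$. Combining this with
$|x^{\otimes k}-y^{\otimes k}|\le k|x-y|\max(|x|,|y|)^{k-1}$, we get
\[
|\Theta_k|\le\big((1+3\rho)^k-1\big)|T_k|+k(3r)^{k-1}|v| .
\]
Thus, by \eqref{eq:T},
$\sum_{k\ge3}b^{-k}\|\Theta_k\|/\sqrt{k!}\le C\rho b^{-4}\tau$.

Up to an error $O(\rho b^{-4}\tau)$, the right side of \eqref{eq:theta} therefore
reduces to its first two terms, with $v_0$ and $-2B_0$ in place of $\Theta_1$ and
$\Theta_2$. Integrating by parts in $G_2$ and using \eqref{eq:cond} and
\eqref{eq:ibp}, we see that these terms add up to
\[
\EE[\nabla F(G)\cdot v_0]-\EE[\nabla^2F(G)\cdot B_0]
=-\langle\nabla F,u\rangle=-\langle F,g_3+g_4\rangle .
\]
This cancels the main term of \eqref{eq:uncorrected}. By \eqref{eq:tal},
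\[
nW_2(U,\gamma)\le C\rho b^{-4}t .
\]
Since $\rho b^{-4}=b^2=r^{1/9}$, this bound, \eqref{eq:A1} and
Lemma~\ref{lem:compare} prove Proposition~\ref{pro:A}.

\section{Small distances}\label{sec:small}

Proposition~\ref{pro:A} is not sufficient when $\delta$ is much smaller than $r$.
This can happen when many moments of $Y$ are close to the Gaussian ones, and
Hermite components of high degree must then be corrected. We read them off from the
coupling itself.

\begin{proposition}\label{pro:B}
There is an absolute $c_0>0$ with the following property. If $|Y|\le3$ and
$|T_3|+|T_4|+d/n+\delta\le c_0$, then there is a correction $\Delta$ such that, for
every $d\times d$ matrix $A$,
\begin{align}
\sqrt n\|\Delta\|+n\|\EE[\Delta\mid G]\|&\le4\delta,\label{eq:B1}\\
n\|A\Delta\|^2-2n\EE[A\zeta\cdot A\Delta]
&\le|A|_{\rm op}^2\,(3\delta^{1/4}+2/n)\,\delta^2,\label{eq:B2}\\
nW_2(U,\gamma)&\le\delta^{5/4}.\label{eq:B3}
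\end{align}
\end{proposition}

Define $m_k,s_k\in\HH_k$ by
\[
\EE p(\sqrt nY)=\langle p,m_k\rangle,\qquad\EE p(S)=\langle p,s_k\rangle
\qquad(p\in\HH_k).
\]
Both equal $1$ for $k=0$ and vanish for $k=1,2$. For $k\ge3$, let
$h_k=n^{1-k/2}m_k$. Computing $\EE\CE_\theta(S)$ by independence gives
\begin{equation}\label{eq:gen}
1+\sum_{k\ge3}\widehat s_k=\Big(1+\frac1n\sum_{k\ge3}\widehat h_k\Big)^n .
\end{equation}
The following bound is proved in Section~\ref{sec:h}.

\begin{lemma}\label{lem:h}
For each $M\ge1$ there is $c(M)>0$ such that, if $|Y|\le3$ and
$|T_3|+|T_4|+d/n\le c(M)$, then $\|h_k\|\le M^{-k}$ for all $k\ge3$.
\end{lemma}

Let $M$ be a large absolute constant and $c_0=\min(c(M),M^{-3})$. Put
\[
\epsilon=\max\big(\delta,\ \sup_k\|h_k\|\big)\le M^{-3},
\]
and let $K$ be the smallest integer with $M^{-K}\le\epsilon^2$. Then $K\ge6$ and
$M^K\le\epsilon^{-3}$.

We write $x\preceq y$ if $x\le C^Ky$ for an absolute constant $C$ which does not
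depend on $M$. Only finitely many such constants occur below, and we choose $M$ so
large that each of them satisfies $2C\le M$ and $C^K\le\epsilon^{-1/100}$. In
particular,
\begin{equation}\label{eq:tail}
\sum_{k>K}\|h_k\|\preceq\epsilon^2,\qquad\sum_{k\ge3}C^k\|h_k\|\preceq\epsilon .
\end{equation}

\subsection{Reading the moments from the coupling}

Let $u_j\in\HH_j^d$ be the component of degree $j$ of $x\mapsto\EE[\zeta\mid G=x]$,
and let $u=\sum_{j=2}^{K-1}u_j$. Then
\begin{equation}\label{eq:proj}
\|u\|\le\delta,\qquad\EE[A\zeta\cdot Au(G)]=\|Au\|^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:read}
\|h_k-\nabla^*u_{k-1}\|\preceq\epsilon^{3/2}\qquad(3\le k\le K).
\end{equation}

First expand \eqref{eq:gen}. We have $\binom nin^{-i}\le1$, and an integer $l$ has
at most $2^l$ compositions. By \eqref{eq:wick}, for $3\le l\le4K$,
\begin{equation}\label{eq:sh}
\|s_l-h_l\|\le\sum_{i\ge2}2^l(2^{l/2}\epsilon)^i\preceq\epsilon^2 .
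\end{equation}
It follows that $|\EE P(S)|\preceq\|P\|$ for every polynomial $P$ of degree at most
$4K$.

Now let $f\in\HH_k$ with $\|f\|=1$ and $3\le k\le K$. Taking $P=f^4$ and using
hypercontractivity, we get $\|f(S)\|_4\preceq1$. Using Taylor's formula when
$|\zeta|\le1$ and the triangle inequality when $|\zeta|>1$, we obtain
\[
|f(S)-f(G)-\nabla f(G)\cdot\zeta|
\le|\zeta|^{3/2}\Big(|f(S)|+\sum_{j=0}^k\frac{|\nabla^jf(G)|}{j!}\Big).
\]
The bracket has $L^4$ norm $\preceq1$. By H\"older's inequality with exponents
$4/3$ and $4$,
\[
|\langle f,s_k\rangle-\langle\nabla f,u_{k-1}\rangle|\preceq\delta^{3/2}.
\]
Together with \eqref{eq:sh}, this proves \eqref{eq:read}.

Since $\|\nabla^*u_{k-1}\|\le\sqrt k\,\delta$, it follows from \eqref{eq:read} and
the choice of $K$ that $\|h_k\|\le\sqrt K\delta+\epsilon/2$ for all $k$. Hence
\begin{equation}\label{eq:eps}
\delta\le\epsilon\le2\sqrt K\delta .
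\end{equation}
Thus any quantity which is $\preceq\epsilon^s$, with $0<s\le2$, is at most
$\delta^{s-1/100}$.

\subsection{The cost of the correction}

Take $b=\epsilon^{1/4}$, so that $a^{-2K}-1\preceq\epsilon^{1/2}$. With $v_0$ and
$B_0$ as in \eqref{eq:vB}, let
\[
D=\frac{v_0}n-B_0Y,\qquad\Delta=D\,1_{|D|\le b}.
\]
By \eqref{eq:cost},
\begin{equation}\label{eq:AD}
n\|A\Delta\|^2\le n\|AD\|^2=\|AB_0\|^2+\frac{\|Av_0\|^2}n
\le\Big(2+\delta^{1/4}+\frac2n\Big)\|Au\|^2 .
\end{equation}
Given $Y$, the vector $D$ is a polynomial in $G_1$ of degree at most $K$.
Hypercontractivity therefore yields
\begin{equation}\label{eq:kappa}
\kappa:=\EE\Big[\EE[|D|^8\mid Y]^{1/4}\Big]\preceq\|D\|^2\preceq\epsilon^2/n .
\end{equation}
We have $|D-\Delta|\le|D|^2/b$ and $n\EE[D\mid G]=u(G)$. By the inequalities of
Jensen and Minkowski,
\begin{equation}\label{eq:drift}
\|n\EE[\Delta\mid G]-u(G)\|\le n\kappa/b\le\delta^{5/4}.
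\end{equation}
Finally, $\EE[\Delta\mid S,G]=\EE[\Delta\mid G]$. So \eqref{eq:B1} and
\eqref{eq:B2} follow from \eqref{eq:proj}, \eqref{eq:AD} and \eqref{eq:drift}.

\subsection{The law of the corrected vector}

Let $V=\alpha(G+Y)$. Given $Y=y$, its density $\pi_y$ with respect to $\gamma$
satisfies
\[
\int\pi_y^3\,d\gamma=\alpha^{-2d}(3-2\alpha^2)^{-d/2}
\exp\Big(\frac{3\alpha^2|y|^2}{3-2\alpha^2}\Big)\le e^{d/n+27}.
\]
By H\"older's inequality, for every $f\in L^2(\gamma)$,
\begin{equation}\label{eq:43}
\EE[|f(V)|^{4/3}\mid Y]^{3/4}\le C\|f\| .
\end{equation}
The Cameron--Martin formula in $G_2$ gives
$\EE f(U)=\EE[f(V)\CE_{\Delta/b}(G_2)]$. Since $|\Delta|\le b$, it follows from
\eqref{eq:43} that $|\EE f(U)|\le C\|f\|$. Hence $U$ has a density in
$L^2(\gamma)$, and in \eqref{eq:tal} we may assume that $f$ is a polynomial with
$\|f\|\le1$.

Write $\CE_{\Delta/b}(G_2)=1+G_2\cdot D/b+R$. Given $(G_1,Y)$, the $L^4$ norm of
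$R$ is at most $C|D|^2/b^2$. When $|D|\le b$, this follows from the expansion of
$\CE$ and hypercontractivity. When $|D|>b$, it holds because $R=-G_2\cdot D/b$.
Thus, by \eqref{eq:43} and \eqref{eq:kappa},
\[
|\EE[f(V)R]|\le C\kappa/b^2\preceq\epsilon^{3/2}/n .
\]
We integrate the linear term by parts in $G_2$ and then condition on $(G,Y)$, using
\eqref{eq:cond}. We obtain
\begin{equation}\label{eq:lin}
\EE f(U)=\EE f(V)
+\alpha\sum_{j=2}^{K-1}\EE\Big[\nabla f(V)\cdot
\Big(\frac{u_j(G)}n-\frac2j\nabla u_j(G)Y\Big)\Big]+\EE[f(V)R].
\end{equation}

To evaluate the first two terms, let $Z\sim\gamma$ be independent of $G$, let
$\sigma=\alpha/\sqrt n$ and let $V_0=\alpha G+\sigma Z\sim\gamma$. For every
polynomial $P$,
\begin{equation}\label{eq:replace}
\EE P(G,\sqrt nY)=\EE P(G,Z)+\sum_{k\ge3}\EE[P(G,Z)m_k(Z)],
\end{equation}
and the sum is finite. Applied to $f(V)$, this gives
\begin{equation}\label{eq:fV}
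\EE f(V)-\int f\,d\gamma=\sum_{k\ge3}\sigma^k\langle f,m_k\rangle
=\frac1n\sum_{k\ge3}\alpha^k\langle f,h_k\rangle .
\end{equation}
For the second term of \eqref{eq:lin}, integration by parts in $Z$ and
\eqref{eq:ibp} give
\begin{align*}
\EE[\nabla f(V_0)\cdot u_j(G)]&=\alpha^j\langle\nabla f,u_j\rangle,\\
\EE[\nabla f(V_0)\cdot\nabla u_j(G)Z]&=\sigma\alpha^{j-1}j\langle\nabla f,u_j\rangle .
\end{align*}
The Gaussian term of \eqref{eq:replace} therefore contributes exactly
\begin{equation}\label{eq:gauss}
-\frac1n\sum_{k=3}^K\alpha^k\langle f,\nabla^*u_{k-1}\rangle .
\end{equation}
The other terms are controlled by the next lemma, proved in Section~\ref{sec:bi}.

\begin{lemma}\label{lem:bi}
For $j,k\ge1$, $u_j\in\HH_j^d$, $m\in\HH_k$ and $\|f\|\le1$,
\begin{align*}
|\EE[\nabla f(V_0)\cdot u_j(G)\,m(Z)]|&\le C^{j+k}\sigma^k\|u_j\|\|m\|,\\
|\EE[\nabla f(V_0)\cdot\nabla u_j(G)Z\,m(Z)]|&\le C^{j+k}\sigma^{k-1}\|u_j\|\|m\| .
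\end{align*}
\end{lemma}

Since $\sigma\le n^{-1/2}$ and $n^{-k/2}\|m_k\|=\|h_k\|/n$, these terms contribute
at most
\[
\frac1n\sum_{j<K}\sum_{k\ge3}C^{j+k}\delta\|h_k\|\preceq\frac{\epsilon^2}n,
\]
by \eqref{eq:tail}. By \eqref{eq:read} and \eqref{eq:tail}, the sum of
\eqref{eq:fV} and \eqref{eq:gauss} is $\preceq\epsilon^{3/2}/n$ in absolute value.
Altogether, \eqref{eq:tal} gives $nW_2(U,\gamma)\preceq\epsilon^{3/2}$. In view of
\eqref{eq:eps}, this proves \eqref{eq:B3} and completes the proof of
Proposition~\ref{pro:B}.

\section{Monotonicity in the Central Limit Theorem}\label{sec:clt}

We now prove Theorem~\ref{thm:main}. Let $Y=X/\sqrt n$ and $r=\beta/\sqrt n$, so
that $r\le C_0^{-1/2}$. Let $(S,G)$ be an optimal coupling, so that
$\delta=\omega_n$.

If $\omega_n\ge r$, Proposition~\ref{pro:A} gives
$(n+1)\omega_{n+1}^2\le(n+Cr^{1/9})\omega_n^2$.

If $\omega_n<r$, the same proposition gives $|T_3|+|T_4|\le Cr$. Since
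$d/n\le r^2$, Proposition~\ref{pro:B} applies when $C_0$ is large. We take $A=I_d$
and use Lemma~\ref{lem:compare} with $t=\delta$ and
$\eta=3\delta^{1/4}+2/n\le5r^{1/4}$. This gives
$(n+1)\omega_{n+1}^2\le(n+35r^{1/4})\omega_n^2$.

In both cases \eqref{eq:main} holds. We have $\omega_n>0$ because $\nu_n$ has
bounded support. After enlarging $C_0$ so that $C_1C_0^{-1/18}<1$, we get
$\omega_{n+1}<\omega_n$. Finally, \eqref{eq:iterated} follows by iterating
\eqref{eq:main} and using $\sum_{k\ge n}k^{-19/18}\le19n^{-1/18}$.

\section{Technical results}\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:trig}}\label{sec:trig}

Let $\lambda=1/\rho$, so that $\lambda r\le1$ and $\lambda^2r=\rho$. Define
\[
\Phi(x)=n\EE[\CE_{i\lambda Y}(x)-1]+\lambda^2g_2(x)=\sum_{k\ge3}(i\lambda)^kg_k(x),
\]
and let $p_3=-\lambda^{-3}\operatorname{Im}\Phi$ and
$p_4=\lambda^{-4}\operatorname{Re}\Phi$. We have
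\[
\nabla^2\Phi=\lambda^2n\EE[YY^T(1-\CE_{i\lambda Y})],\qquad
|\CE_{i\lambda Y}|=e^{\lambda^2|Y|^2/2}\le2 .
\]
Since $n\EE[YY^T]=I_d$, this gives $|\nabla^2p_k|_{\rm op}\le3/\lambda=3\rho$. By
\eqref{eq:T},
\[
\|\nabla(p_k-g_k)\|+\|\nabla^2(p_k-g_k)\|
\le2\sum_{l\ge5}l\lambda^{l-3}\|g_l\|\le C\lambda^2r\tau=C\rho\tau .
\]

It remains to compute the expectations. Clearly $\EE\Phi(G)=0$. For $|\theta|\le1$,
write
\[
n(\EE e^{i\theta\cdot Y}-1)=-\frac{|\theta|^2}2+P(\theta),\qquad
P(\theta)=\sum_{l\ge3}\frac{i^l}{l!}\,T_l\cdot\theta^{\otimes l}.
\]
The left side has modulus at most $|\theta|^2/2$, so $|P(\theta)|\le1$ and
\[
\EE\CE_{i\theta}(S)=\exp\big(P(\theta)+O(|\theta|^4/n)\big)
=1+P(\theta)+O\big(|P(\theta)|^2+|\theta|^4/n\big).
\]
We take $\theta=\lambda Y$, with $Y$ independent of $S$, and average over $Y$.
First,
\[
n\EE P(\lambda Y)=\sum_{l\ge3}(i\lambda)^l\|g_l\|^2 .
\]
Next, bounding $l-1$ factors $Y$ by $r$ and using $n\EE[YY^T]=I_d$ for the last
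one, we get $n\EE(T_l\cdot Y^{\otimes l})^2\le r^{2l-2}|T_l|^2$. Hence
\[
n\EE|P(\lambda Y)|^2\le\Big(\sum_{l\ge3}\lambda^lr^{l-1}|T_l|/l!\Big)^2
\le C\lambda^6r^4\tau^2 .
\]
As $\EE g_2(S)=0$, we conclude that
\[
\EE\Phi(S)=\sum_{l\ge3}(i\lambda)^l\|g_l\|^2+O(\lambda^6r^4\tau^2+\lambda^4r^4).
\]
Moreover, $r\le\tau$ and
$\sum_{l\ge5}\lambda^{l-3}\|g_l\|^2\le C\lambda^2r^2\tau^2$. Taking imaginary and
real parts gives $\EE p_k(S)=\|g_k\|^2+O(\rho\tau^2)$.

\subsection{Proof of Lemma~\ref{lem:h}}\label{sec:h}

By definition,
$1+\frac1n\sum_k\widehat h_k(\theta)=e^{-|\theta|^2/2n}\,\EE e^{\theta\cdot Y}$, and
$\widehat q_j(\theta)=(|\theta|^2/2n)^j/j!$. Therefore, degree by degree,
\[
\sum_{k\ge3}h_k=\Big(\sum_{j\ge0}(-1)^jq_j\Big)\diamond
\Big(\sum_{k\ge3}g_k-n\sum_{j\ge2}q_j\Big).
\]
By \eqref{eq:wick},
\[
\sum_{k\ge3}M^k\|h_k\|\le\Big(\sum_{j\ge0}(2M^2)^j\|q_j\|\Big)
\Big(\sum_{k\ge3}(\sqrt2M)^k\|g_k\|+n\sum_{j\ge2}(2M^2)^j\|q_j\|\Big).
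\]
Suppose that $4M^2d/n\le1$, and apply \eqref{eq:T} with $r=3$. The right side is
then at most $|T_3|+|T_4|+d/n$ times a constant depending only on $M$. It is
therefore at most $1$ if $c(M)$ is small.

\subsection{Proof of Lemma~\ref{lem:bi}}\label{sec:bi}

Let $p\in\HH_{i+l}$. The identity
$\CE_\theta(\alpha x+\sigma z)=\CE_{\alpha\theta}(x)\CE_{\sigma\theta}(z)$ shows
that the component of $p(\alpha G+\sigma Z)$ in $\HH_i\otimes\HH_l$ has squared
norm $\binom{i+l}l\alpha^{2i}\sigma^{2l}\|p\|^2$. The component of degree $i+l$ of
$\nabla f$ has norm at most $\sqrt{i+l+1}$. Hence, for any vector $Q(G,Z)$ with
coordinates in $\HH_i\otimes\HH_l$,
\[
|\EE[\nabla f(V_0)\cdot Q]|\le2^{i+l}\sigma^l\|Q\| .
\]
The first bound follows by taking $Q=u_j(G)m(Z)$.

For the second, let $Q=\nabla u_j(G)Z\,m(Z)$. Its coordinates lie in
$\HH_{j-1}\otimes(\HH_{k-1}\oplus\HH_{k+1})$. The matrix
$\Gamma=\EE[\nabla u_j(G)^T\nabla u_j(G)]$ is positive semidefinite with trace
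$j\|u_j\|^2$, so
\[
\|Q\|^2=\EE[(Z\cdot\Gamma Z)\,m(Z)^2]\le\|Z\cdot\Gamma Z\|\,\|m\|_4^2
\le\sqrt3\,j\,3^k\|u_j\|^2\|m\|^2 .
\]
We conclude by applying the previous inequality to the two components of $Q$.

\section{Approximation arguments}\label{sec:approx}

We now prove Theorem~\ref{thm:unbounded}. Asymptotic notation refers to
$n\to\infty$, with the law of $X$ fixed. Recall that $\omega_n\to0$, and that
$\omega_n>0$ because $X$ is not Gaussian. Let $A=\Sigma^{1/2}$.

Let $\xi^*$ be the centered version of $\xi1_{|\xi|^2\le n}$, let $\Gamma$ be its
covariance matrix, and put $\tilde\xi=\Gamma^{-1/2}\xi^*$. We have
$\|\xi-\xi^*\|^2\le L_n$ and $0\le\Gamma\le I_d$, as well as
\[
\|\tilde\xi-\xi^*\|^2=\operatorname{tr}(I_d-\Gamma^{1/2})^2
\le\operatorname{tr}(I_d-\Gamma)\le2L_n .
\]
Thus $\|\xi-\tilde\xi\|\le3\sqrt{L_n}=o(\omega_n)$. For large $n$ we also have
$|\tilde\xi|\le3\sqrt n$.

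Take independent copies $(\xi_i,\tilde\xi_i)_{i\le n}$ of $(\xi,\tilde\xi)$, and let
$S'$ and $S$ be the normalized sums of the $\xi_i$ and of the $\tilde\xi_i$. Choose
$G\sim\gamma$ with $\|A(S'-G)\|=\omega_n$. Let $Y'=\xi/\sqrt n$ and
$Y=\tilde\xi/\sqrt n$ come from a further independent copy. Then
\[
\|S'-S\|=\sqrt n\|Y'-Y\|=o(\omega_n),\qquad\delta=\|S-G\|=O(\omega_n).
\]
By dominated convergence, $|T_3|+|T_4|\le4n\EE|Y|^3\to0$. So
Proposition~\ref{pro:B} applies to $(S,G,Y)$ for large $n$. With the correction it
provides,
\begin{multline*}
n\|A(S'+Y'-G-Y-\Delta)\|^2\\
=n\omega_n^2+n\|A(Y'-Y-\Delta)\|^2-2n\EE[A(S'-G)\cdot A\Delta].
\end{multline*}
By \eqref{eq:B1}, deleting $Y'-Y$ and replacing $S'$ by $S$ in the last two terms
changes them by $o(\omega_n^2)$. Here we use
$\EE[\Delta\mid S',S,G]=\EE[\Delta\mid G]$. By \eqref{eq:B2}, the whole expression
is then at most $n\omega_n^2+o(\omega_n^2)$. The vector $\alpha A(S'+Y')$ has law
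$\nu_{n+1}$, so the triangle inequality and \eqref{eq:B3} give
\[
\sqrt{n+1}\,\omega_{n+1}\le\big(n\omega_n^2+o(\omega_n^2)\big)^{1/2}
+o(\omega_n/\sqrt n).
\]
Squaring proves the first assertion.

It remains to check the condition on $L_n$. Let $\varphi$ be the characteristic
function of $X$. For every $\theta\in\RR^d$,
\begin{equation}\label{eq:cf}
\big|\varphi(\theta/\sqrt n)^n-e^{-\theta\cdot\Sigma\theta/2}\big|\le|\theta|\,\omega_n .
\end{equation}

In case (a), we may take $k$ minimal. Then
\[
\varphi(\theta)=e^{-\theta\cdot\Sigma\theta/2}\big(1+i^kP(\theta)+o(|\theta|^k)\big)
\qquad(\theta\to0),
\]
for a nonzero homogeneous polynomial $P$ of degree $k$. Applying \eqref{eq:cf} at a
fixed $\theta$ with $P(\theta)\ne0$, we get $\omega_n^2\ge cn^{2-k}$ for large $n$,
with $c>0$. On the other hand,
\[
L_n\le n^{2-k}\,\EE[|\xi|^{2k-2}1_{|\xi|^2>n}]=o(n^{2-k}).
\]

In case (b), there is $\theta_0\ne0$ with $|\varphi(\theta_0)|=1$. Taking
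$\theta=\sqrt n\,\theta_0$ in \eqref{eq:cf} gives $\omega_n^2\ge c/n$, while
$L_n=o(1/n)$.

Finally, a Gaussian measure is determined by its moments. Hence (a) applies to
every non-Gaussian $X$ with finite moments of all orders. This completes the proof
of Theorem~\ref{thm:unbounded}.

\begin{thebibliography}{99}

\bibitem{ABBN} Artstein, S., Ball, K., Barthe, F., Naor, A.: Solution of Shannon's
problem on the monotonicity of entropy. J. Amer. Math. Soc. \textbf{17}, 975--982
(2004)

\bibitem{BGL} Bakry, D., Gentil, I., Ledoux, M.: Analysis and Geometry of Markov
Diffusion Operators. Springer (2014)

\bibitem{Bobkov} Bobkov, S.G.: Berry--Esseen bounds and Edgeworth expansions in the
central limit theorem for transport distances. Probab. Theory Related Fields
\textbf{170} (2018)

\bibitem{Bonis} Bonis, T.: Stein's method for normal approximation in Wasserstein
distances with application to the multivariate central limit theorem. Probab.
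Theory Related Fields \textbf{178} (2020). arXiv:1905.13615

\bibitem{Bonis2} Bonis, T.: Improved rates of convergence for the multivariate
central limit theorem in Wasserstein distance. Electron. J. Probab. \textbf{29}
(2024). arXiv:2305.14248

\bibitem{CFP} Courtade, T.A., Fathi, M., Pananjady, A.: Existence of Stein kernels
under a spectral gap, and discrepancy bounds. Ann. Inst. H. Poincar\'e Probab.
Statist. \textbf{55} (2019)

\bibitem{Davie} Davie, A.M.: Polynomial perturbations of normal distributions.
Preprint (2017)

\bibitem{EMZ} Eldan, R., Mikulincer, D., Zhai, A.: The CLT in high dimensions:
quantitative bounds via martingale embedding. Ann. Probab. \textbf{48} (2020)

\bibitem{FSWW} Fang, X., Su, Z.-Y., Wang, J., Wang, X.: Sharp fourth-moment
Wasserstein CLT bounds. arXiv:2610.35354 (2026)

\bibitem{Janson} Janson, S.: Gaussian Hilbert Spaces. Cambridge University Press
(1997)

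\bibitem{JS} Johnson, O., Samworth, R.: Central limit theorem and convergence to
stable laws in Mallows distance. Bernoulli \textbf{11} (2005)

\bibitem{Rio} Rio, E.: Upper bounds for minimal distances in the central limit
theorem. Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{45}, 802--817 (2009)

\bibitem{Rio2} Rio, E.: Asymptotic constants for minimal distance in the central
limit theorem. Electron. Commun. Probab. \textbf{16} (2011)

\bibitem{SST} Schachermayer, W., Schmock, U., Teichmann, J.: Non-monotone
convergence in the quadratic Wasserstein distance. S\'eminaire de Probabilit\'es
XLII. Springer (2009). arXiv:0704.0876

\bibitem{Talagrand} Talagrand, M.: Transportation cost for Gaussian and other
product measures. Geom. Funct. Anal. \textbf{6}, 587--600 (1996)

\bibitem{Tanaka} Tanaka, H.: An inequality for a functional of probability
distributions and its application to Kac's one-dimensional model of a Maxwellian
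gas. Z. Wahrsch. Verw. Gebiete \textbf{27}, 47--52 (1973)

\bibitem{Villani} Villani, C.: Topics in Optimal Transportation. American
Mathematical Society (2003)

\bibitem{Zhai} Zhai, A.: A high-dimensional CLT in $W_2$ distance with near optimal
convergence rate. Probab. Theory Related Fields \textbf{170} (2018)

\end{thebibliography}

\end{document}
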